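\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[letterpaper,margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem*{theoremA}{Theorem A (Ferromagnetic Case)}
\newtheorem*{theoremB}{Theorem B (Antiferromagnetic Case, $q \geq 3$)}
\newtheorem*{theoremC}{Theorem C (Antiferromagnetic Case, $q = 2$)}
\newtheorem*{theoremD}{Theorem D (Renormalization Procedure)}
\newtheorem*{montel}{Montel's Theorem}

\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\CC}{\mathbb{C}}

\title[Lee-Yang zeros for the Potts Model on the Cayley Tree]{A short proof of the Pannipitiya-Roeder theorem on Lee-Yang zeros for the Potts Model on the Cayley Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the $q$-state Potts Model on the rooted or unrooted binary Cayley tree, with field-like variable $z$ and temperature-like variable $t$. Pannipitiya and Roeder found the points of the ray $z\in(0,\infty)$ at which the Lee-Yang zeros accumulate as the depth of the tree tends to infinity, for both signs of the coupling. We give a short proof of their result in which every calculation is done by hand.

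The proof rests on one criterion: the zeros stay away from $z_0>0$ exactly when the orbit of $1$ under the renormalization mapping converges to an attracting cycle. This criterion follows from Montel's Theorem and the Maximum Principle. The parameters at which it fails are then read off from a quadratic inequality. The argument works without change for every branching number.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the set of physical values of the magnetic field at which the Lee-Yang zeros of the Potts Model on the Cayley Tree accumulate. For the binary tree this set was determined by Pannipitiya and Roeder \cite{PR}, and our purpose is to give a simpler proof of their theorem. The reader needs only a first course in complex analysis, up to Montel's Theorem.

We write $\CC_\infty$ for the Riemann sphere and $f^n$ for the $n$-th iterate of a mapping $f$. The integers $q\geq 2$ and $k\geq 2$ denote the number of states and the branching number.

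\subsection{The Potts Model and its Lee-Yang zeros}
On a finite graph $\Gamma$ with vertex set $V$ and edge set $E$, a configuration $\sigma:V\to\{0,\ldots,q-1\}$ has energy
\[
H(\sigma)=-J\,\#\{ij\in E:\sigma(i)=\sigma(j)\}-h\,\#\{i\in V:\sigma(i)=0\}.
\]
At temperature $T>0$, put $z=e^{-h/T}$ and $t=e^{-J/T}$. After multiplication by $z^{|V|}t^{|E|}$, the partition function $\sum_\sigma e^{-H(\sigma)/T}$ becomes the polynomial
\begin{equation}\label{EQN:Z}
Z_\Gamma(z,t)=\sum_\sigma z^{\#\{i\in V\,:\,\sigma(i)\neq0\}}\;t^{\#\{ij\in E\,:\,\sigma(i)\neq\sigma(j)\}}.
\end{equation}
Its zeros in $z$, with $t\geq0$ fixed, are the \emph{Lee-Yang zeros}. None of them is positive, but along a sequence of graphs they may approach the ray $(0,\infty)$. In the theory of Yang and Lee \cite{YL}, this is how phase transitions arise. The model is \emph{ferromagnetic} for $t<1$ and \emph{antiferromagnetic} for $t>1$.

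\subsection{The Cayley Tree}
Let $\Gamma_0$ be a single vertex. For $n\geq1$, the \emph{rooted Cayley tree} $\Gamma_n$ is formed by joining a new root to the roots of $k$ copies of $\Gamma_{n-1}$. Using $k+1$ copies in this last step gives the \emph{unrooted Cayley tree} $\hat\Gamma_n$. The binary trees are those with $k=2$. We denote the two partition functions by $Z_n(z)$ and $\hat Z_n(z)$.

\subsection{Main Results}
As in \cite{PR}, let
\[
\B=\overline{\{z\in\CC: Z_n(z)=0\text{ for some }n\geq1\}},\qquad
\hat\B=\overline{\{z\in\CC: \hat Z_n(z)=0\text{ for some }n\geq1\}}.
\]
The zeros \emph{accumulate at} $z_0>0$ if $z_0\in\B$ (rooted tree) or $z_0\in\hat\B$ (unrooted tree). Throughout the paper we use the abbreviations
\[
a=1+(q-2)t,\qquad b=\frac1{1-q},\qquad c=(q-1)t,\qquad s=\frac{ct}{a}.
\]
The three threshold temperatures are
\[
t_1=\frac1{q+1},\qquad
t_2=\frac{q-2+\sqrt{q^2+32q-32}}{18(q-1)},\qquad
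t_3=\frac{3\left(3q-6+\sqrt{9q^2-32q+32}\right)}{2(q-1)}.
\]
Theorems A, B and C below are those of \cite{PR}. Each applies to both the rooted and the unrooted binary tree.

\begin{theoremA}
Let $k=2$, $q\geq2$ and $0\leq t\leq1$. If $t>t_2$, the Lee-Yang zeros accumulate at no point of $(0,\infty)$. Otherwise they accumulate at exactly one such point. It is $1$ when $0\leq t\leq t_1$, and when $t_1<t\leq t_2$ it is
\[
\mathcal Z_q(t)=\frac{1+18s-27s^2-\sqrt{(1-s)(1-9s)^3}}{8at}.
\]
\end{theoremA}

\begin{theoremB}
Let $k=2$, $q\geq3$ and $t>1$. If $t<t_3$, the Lee-Yang zeros accumulate at no point of $(0,\infty)$. If $t\geq t_3$, the points of $(0,\infty)$ at which they accumulate are exactly
\[
z_c^\pm(t,q)=\frac{s^2-6s-3\pm\sqrt{(s-1)^3(s-9)}}{8at}.
\]
\end{theoremB}

\begin{theoremC}
Let $k=2$, $q=2$ and $t>1$. If $t<3$, the Lee-Yang zeros accumulate at no point of $(0,\infty)$. If $t\geq3$, the points of $(0,\infty)$ at which they accumulate are exactly $1$ and
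\[
z_c^\pm(t,2)=\frac{t^4-6t^2-3\pm\sqrt{(t^2-1)^3(t^2-9)}}{8t}.
\]
\end{theoremC}

\begin{remark}
In \cite{PR} the formulae for $\mathcal Z_q$ and $z_c^\pm$ are expanded in powers of $t$. One obtains them by multiplying our numerators and denominators by $a^2$; see Appendix~\ref{APP:FORMULAE}.
\end{remark}

\begin{remark}
We deduce Theorems A--C from Theorems \ref{THM:FERRO} and \ref{THM:ANTI}, which give the accumulation points for every $k\geq2$. The assumption $k=2$ serves only to write the answer in the forms above.
\end{remark}

The link with dynamics is the usual tree recursion. Define
\[
M(w)=\frac{t+aw}{1+cw},\qquad R_z(w)=zM(w)^k,\qquad w_n(z)=R_z^n(1).
\]
The determinant of $M$ is $a-ct=(1-t)(1+c)$. Thus for $t\in(0,1)\cup(1,\infty)$ the mapping $M$ is a M\"obius transformation. It is increasing on $[0,\infty]$ when $t<1$ and decreasing when $t>1$, and substitution shows that
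\begin{equation}\label{EQN:MFIX}
M(1)=1,\qquad M(b)=b.
\end{equation}
In particular $w_1(z)=z$, so we are following the same orbit as \cite{PR}, started one step earlier.

\begin{theoremD}
Let $t\in(0,1)\cup(1,\infty)$, $z\in\CC\setminus\{0\}$ and $n\geq1$. Then
\[
Z_n(z)=0\iff zM(w_n(z))^k=b,\qquad\qquad \hat Z_n(z)=0\iff zM(w_n(z))^{k+1}=b.
\]
\end{theoremD}

\subsection{Comparison with the proof of Pannipitiya and Roeder}
From \cite{PR} we keep the recursion, the use of normal families, and the passage to the second iterate of $R_z$. Two changes shorten the rest.

First, \cite{PR} uses three different arguments to show that a parameter is active, that is, that normality fails there. They treat a repelling fixed point, a neutral fixed point, and a change of period. The threshold temperatures are then reached by a limit in $t$. Here one criterion, Theorem~\ref{THM:CRITERION}, covers all of these cases, and $t$ is never varied.

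Second, \cite{PR} finds the relevant parameters from discriminants and a resultant, with the help of computer algebra. It determines the dynamics by dividing the parameter space into connected regions and testing a point of each. We instead regard $z$ as a function of the fixed point. The multiplier at that point is then given by a formula not involving $z$, and only its comparison with $\pm1$ is needed. Theorem C, whose proof is sketched in \cite{PR}, needs no separate analysis.

\subsection{Related Works}
The renormalization approach to Lee-Yang zeros on the Cayley Tree was developed for the Ising Model by M\"uller-Hartmann and Zittartz \cite{MHZ}, Barata and Marchetti \cite{BM}, and Chio, He, Ji and Roeder \cite{CHJR}. For the antiferromagnetic Ising Model see Peters and Regts \cite{PetersRegts} and Bencs, Buys, Guerini and Peters \cite{BBGP}.

The individual tools that we use are all known. The use of Montel's Theorem to produce parameters at which a marked orbit hits a given point goes back to Lyubich \cite{Lyubich}. Propagating attraction across a domain of normality by the Maximum Principle is an argument found in Dujardin and Favre \cite[proof of Theorem 1.1]{DF}; the second half of our proof of Theorem~\ref{THM:CRITERION} adapts it. Ghulghazaryan, Ananikian and Sloot \cite[Section 4]{GAS} solved the fixed point equation of the Potts recursion for the field and obtained the quadratic equation for the fixed points of multiplier $1$. Peters and Regts \cite{PetersRegts} use the same parametrization on the unit circle for $q=2$. Lemma~\ref{LEM:SCHWARZIAN} is an instance of the minimum principle for negative Schwarzian derivative, which goes back to Singer \cite{Singer}. The role of period two in antiferromagnetic tree recursions is also well known; see \cite{SST}. Our contribution is to combine these tools into a short proof, and we prove each of these steps in the form in which we need it.

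\subsection{Structure of the paper}
Section~\ref{SEC:BACKGROUND} proves the criterion and describes the positive fixed points of $R_z$. Theorems A, B and C are proved in Sections~\ref{SEC:A}, \ref{SEC:B} and \ref{SEC:C}. Appendix~\ref{APP:FORMULAE} evaluates the formulae for $k=2$, and Appendix~\ref{APP:D} proves Theorem D.

\section{Normal families and their consequences for the renormalization mapping}\label{SEC:BACKGROUND}

In this section $t\in(0,1)\cup(1,\infty)$ is fixed.

\subsection{Two facts from complex dynamics}
The first is the following classical result \cite[Theorem 3.7]{Milnor}.

\begin{montel}
Any family of holomorphic maps from a disc $D$ to $\CC_\infty$ that omit the values $0$, $1$ and $\infty$ is normal.
\end{montel}

The omitted values may be replaced by three holomorphic functions on $D$ with disjoint graphs. Indeed, the M\"obius transformation that sends their values at $z$ to $0,1,\infty$ depends holomorphically on $z$, and composing with it does not affect normality.

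The second fact is that an orbit converging to a repelling fixed point is eventually equal to that point. This holds because, near such a point, the mapping increases the distance to it.

\subsection{A criterion for the accumulation of zeros}
Let $G_z=R_z^2$. For $z>0$, the mapping $R_z$ is strictly monotone on $[0,\infty]$, and its image is a compact subinterval of $(0,\infty)$. Hence $G_z$ is strictly increasing there, and the sequence $w_{2n}(z)=G_z^n(1)$ is monotone. It converges to a positive fixed point of $G_z$. We put
\[
L(z)=\lim_{n\to\infty}w_{2n}(z),\qquad \mu(z)=G_z'(L(z))>0,\qquad \E=\{z>0:\mu(z)\geq1\}.
\]

\begin{theorem}\label{THM:CRITERION}
If $\E$ is finite, then $\B\cap(0,\infty)=\hat\B\cap(0,\infty)=\E$.
\end{theorem}

We will see in Sections \ref{SEC:A} and \ref{SEC:B} that $\E$ always has at most three points. The proof uses one lemma.

\begin{lemma}\label{LEM:NORMAL}
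If $z_0>0$ lies outside $\B$ or outside $\hat\B$, then the functions $w_n$ form a normal family on some disc centered at $z_0$.
\end{lemma}

\begin{proof}
Put $x_n=M(w_n)$. By Theorem D, there are a disc $D$ centered at $z_0$ and contained in the right half-plane, and an exponent $m\in\{k,k+1\}$, such that $x_n(z)^m\neq b/z$ for all $z\in D$ and $n\geq1$. So $x_n$ omits the $m$ branches of $(b/z)^{1/m}$, whose graphs are disjoint. If $m\geq3$, Montel's Theorem applies.

If $m=2$, then $k=2$ and $w_n=zx_{n-1}^2\neq b$ for $n\geq2$. By (\ref{EQN:MFIX}), $x_n$ then omits the constant $b$ as well. This constant equals a branch of $(b/z)^{1/2}$ only at $z=1/b\notin D$, so Montel's Theorem applies again. In both cases $w_n=M^{-1}(x_n)$ is normal on $D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:CRITERION}]
Suppose first that $z_0>0$ and $\mu(z_0)<1$. The four functions $zM(w)^m$ and $zM(R_z(w))^m$, with $m\in\{k,k+1\}$, are positive at $(z,w)=(z_0,L(z_0))$. Since $b<0$, they omit $b$ on $U\times\Delta$, where $U$ is a small neighborhood of $z_0$ and $\Delta$ is a small closed disc centered at $L(z_0)$. As $L(z_0)$ is attracting, we may assume that $G_{z_0}$ maps $\Delta$ into its interior. Choose $N$ with $w_{2N}(z_0)$ in the interior of $\Delta$, and shrink $U$ so that $G_z(\Delta)\subset\Delta$ and $w_{2N}(z)\in\Delta$ for all $z\in U$. Then $w_{2n}(z)\in\Delta$ for all $n\geq N$. By Theorem D, neither $Z_n$ nor $\hat Z_n$ vanishes on $U$ for $n\geq 2N$. The finitely many remaining polynomials are positive at $z_0$, so $z_0\notin\B\cup\hat\B$.

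Conversely, suppose that $z_0>0$ lies outside $\B$ or outside $\hat\B$, and let $D$ be the disc from Lemma~\ref{LEM:NORMAL}. Every subsequential limit of $(w_{2n})$ equals $L$ on $D\cap\mathbb R$. By the Identity Theorem, the whole sequence therefore converges on $D$ to a meromorphic extension of $L$, and $G_z(L(z))=L(z)$. After shrinking $D$, both $L$ and $\mu(z)=G_z'(L(z))$ are holomorphic on $D$.

If $|\mu(z)|>1$, then the orbit $G_z^n(1)$ converges to a repelling fixed point, so $w_{2n+2}(z)=w_{2n}(z)$ for some $n$. For each $n$ this is an equation between rational functions of $z$. It is not an identity: for large real $z$ we have $G_z(1)=zM(z)^k>1$, and then $w_{2n}(z)$ is strictly increasing in $n$. Thus the open set $\{z\in D:|\mu(z)|>1\}$ is countable, and hence empty.

We now have $|\mu|\leq1$ on $D$. Since $\E$ is finite, $|\mu|<1$ at some real point of $D$. The Maximum Principle gives $|\mu|<1$ throughout $D$, so $z_0\notin\E$.
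\end{proof}

\subsection{The positive fixed points of $R_z$}
For $w>0$, define
\[
\phi(w)=\frac{w}{M(w)^k},\qquad \lambda(w)=\frac{kwM'(w)}{M(w)}=\frac{k(1-t)(1+c)\,w}{(t+aw)(1+cw)}.
\]
Then $\phi(1)=1$, the sign of $\lambda$ is that of $1-t$, and
\begin{equation}\label{EQN:PHI}
\frac{R_z(w)}{w}=\frac{z}{\phi(w)},\qquad
\frac{wR_z'(w)}{R_z(w)}=\lambda(w),\qquad
\frac{w\phi'(w)}{\phi(w)}=1-\lambda(w).
\end{equation}
So $w$ is fixed by $R_z$ exactly when $z=\phi(w)$, and its multiplier is then $\lambda(w)$. The positions of the non-attracting fixed points make up the set
\[
I=\{w>0:|\lambda(w)|\geq1\}.
\]

\begin{lemma}\label{LEM:I}
The set $I$ is nonempty if and only if $k|1-\sqrt s|\geq1+\sqrt s$. In that case $I$ is an interval $[u_-,u_+]$ with $0<u_-\leq1$, possibly a single point, and $|\lambda(w)|=1$ only for $w=u_\pm$. Moreover,
\begin{equation}\label{EQN:ONE}
1\in I\iff k|1-t|\geq1+(q-1)t.
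\end{equation}
\end{lemma}

\begin{proof}
In the variable $v=cw$ we have $\lambda=k(1-s)v/((s+v)(1+v))$. Therefore $|\lambda|\geq1$ is equivalent to
\begin{equation}\label{EQN:QUADRATIC}
v^2-\beta v+s\leq0,\qquad\text{where }\beta=k|1-s|-1-s.
\end{equation}
This has a positive solution if and only if $\beta\geq2\sqrt s$, that is, $k|1-s|\geq(1+\sqrt s)^2$. Dividing by $1+\sqrt s$ gives the stated condition. The roots of the quadratic are then $cu_\pm$, and
\[
u_-u_+=\frac{s}{c^2}=\frac1{(q-1)a}\leq1,
\]
so $u_-\leq1$. Finally, $\lambda(1)=k(1-t)/(1+c)$.
\end{proof}

For the binary tree, solving (\ref{EQN:QUADRATIC}) and substituting into $\phi$ gives the next lemma. The calculation is in Appendix~\ref{APP:FORMULAE}.

\begin{lemma}\label{LEM:FORMULAE}
Let $k=2$.
\begin{enumerate}
\item[(i)] For $0<t<1$, the set $I$ is nonempty if and only if $t\leq t_2$, and then $\phi(u_+)=\mathcal Z_q(t)$.
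\item[(ii)] For $t>1$, the set $I$ is nonempty if and only if $t\geq t_3$, and then $\phi(u_\pm)=z_c^\pm(t,q)$.
\end{enumerate}
\end{lemma}

\section{Proof of Theorem A (Ferromagnetic Case)}\label{SEC:A}

We prove the following statement, valid for every branching number.

\begin{theorem}\label{THM:FERRO}
For $0<t<1$,
\[
\B\cap(0,\infty)=\hat\B\cap(0,\infty)=
\begin{cases}
\{1\}&\text{if }1\in I,\\
\{\phi(u_+)\}&\text{if }1\notin I\text{ and }I\neq\emptyset,\\
\emptyset&\text{if }I=\emptyset.
\end{cases}
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{THM:CRITERION}, it is enough to show that $\E$ is the set on the right. Let $z>0$ and write $L=L(z)$. Since $R_z$ is increasing, the full orbit $(w_n(z))$ is monotone and $L$ is fixed by $R_z$. Hence $z=\phi(L)$ and $\mu(z)=\lambda(L)^2$, so
\[
z\in\E\iff L\in I.
\]
This settles the case $I=\emptyset$. Otherwise, (\ref{EQN:PHI}) shows that $\phi$ is strictly decreasing on $I$ and strictly increasing on $[u_+,\infty)$.

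Suppose that $1\in I$. If $z=1$, then $L=1\in I$. If $z>1$, then $w_1>w_0$, so $L>1$, while $\phi(L)=z>\phi(1)$. As $\phi$ decreases on $I$, this forces $L\notin I$. The case $z<1$ is the same with the inequalities reversed.

Suppose that $1\notin I$. Then $u_+<1$ by Lemma~\ref{LEM:I}. If $z<\phi(u_+)$, then $L\notin I$, because $\phi\geq\phi(u_+)$ on $I$. If $z\geq\phi(u_+)$, then $R_z(u_+)\geq u_+$ by (\ref{EQN:PHI}). The interval $[u_+,\infty)$ is then invariant and contains $1$, so $L\geq u_+$. Thus $L\in I$ if and only if $L=u_+$. Since $\phi$ is injective on $[u_+,\infty)$, this happens if and only if $z=\phi(u_+)$.
\end{proof}

\begin{proof}[Proof of Theorem A]
For $k=2$ and $0<t<1$, condition (\ref{EQN:ONE}) says that $1\in I$ if and only if $t\leq t_1$. The claim now follows from Theorem~\ref{THM:FERRO} and Lemma~\ref{LEM:FORMULAE}(i).

For the two remaining values of $t$, consider a tree with $N$ vertices. At $t=1$, formula (\ref{EQN:Z}) gives $(1+(q-1)z)^N$, whose only zero is $b<0$. At $t=0$ it gives $1+(q-1)z^N$. As $N\to\infty$, the moduli of its zeros tend to $1$, and so does the zero $|b|^{1/N}e^{i\pi/N}$. Hence $1$ is the only positive accumulation point.
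\end{proof}

\section{Proof of Theorem B (Antiferromagnetic Case, $q\geq3$)}\label{SEC:B}

The next statement holds for all $q\geq2$ and $k\geq2$.

\begin{theorem}\label{THM:ANTI}
For $t>1$,
\[
\B\cap(0,\infty)=\hat\B\cap(0,\infty)=
\begin{cases}
\{1,\phi(u_-),\phi(u_+)\}&\text{if }1\in I,\\
\{\phi(u_-),\phi(u_+)\}&\text{if }1\notin I\text{ and }I\neq\emptyset,\\
\emptyset&\text{if }I=\emptyset.
\end{cases}
\]
\end{theorem}

For $t>1$ and $z>0$ the mapping $R_z$ is decreasing, so it has a unique positive fixed point $p$. We have $z=\phi(p)$ and $G_z'(p)=\lambda(p)^2$.

\begin{lemma}\label{LEM:SCHWARZIAN}
If $G_z$ has a positive fixed point $y\neq p$, then $G_z'(y)<1<G_z'(p)$.
\end{lemma}

\begin{proof}
The Schwarzian derivative $Sf=f'''/f'-\frac32(f''/f')^2$ satisfies $S(f\circ g)=(Sf\circ g)(g')^2+Sg$. It vanishes for M\"obius transformations and equals $(1-k^2)/(2x^2)<0$ for $x\mapsto x^k$. Hence $SG_z<0$ on $(0,\infty)$. The function $\psi=(G_z')^{-1/2}$ satisfies $\psi''=-\frac12\psi\, SG_z$, so it is strictly convex there.

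The points $y$ and $R_z(y)$ are fixed by $G_z$ and lie on opposite sides of $p$. By the Mean Value Theorem, there are points $\xi<p<\eta$, strictly between $y$ and $R_z(y)$, with $\psi(\xi)=\psi(\eta)=1$. Strict convexity gives $\psi<1$ on $(\xi,\eta)$ and $\psi>1$ outside $[\xi,\eta]$. Thus $\psi(p)<1<\psi(y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:ANTI}]
Again it suffices to compute $\E$. If $L(z)\neq p$, then $\mu(z)<1$ by Lemma~\ref{LEM:SCHWARZIAN}. Therefore
\[
z\in\E\iff p\in I\ \text{ and }\ L(z)=p.
\]
If $p=u_\pm$, that is, if $z=\phi(u_\pm)$, then $G_z'(p)=1$. By Lemma~\ref{LEM:SCHWARZIAN}, $G_z$ has no other positive fixed point, so $L(z)=p$ and $z\in\E$.

If $p$ is in the interior of $I$, then $p$ is repelling. In this case $L(z)=p$ only if the orbit of $1$ lands on $p$. Since $G_z$ is injective on $(0,\infty)$, we have $L(z)=p$ if and only if $p=1$, which means $z=1$. These two cases give the stated set.
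\end{proof}

\begin{proof}[Proof of Theorem B]
For $k=2$ and $t>1$, condition (\ref{EQN:ONE}) becomes
\begin{equation}\label{EQN:ONE_ANTI}
1\in I\iff(3-q)t\geq3.
\end{equation}
This never holds for $q\geq3$, so Theorem~\ref{THM:ANTI} and Lemma~\ref{LEM:FORMULAE}(ii) give the result.
\end{proof}

\section{Proof of Theorem C (Antiferromagnetic Case, $q=2$)}\label{SEC:C}

When $q=2$ we have $a=1$, $s=t^2$ and $t_3=3$. By (\ref{EQN:ONE_ANTI}), $1\in I$ exactly when $t\geq3$. Theorem C therefore follows from Theorem~\ref{THM:ANTI} and Lemma~\ref{LEM:FORMULAE}(ii). \qed

\appendix

\section{Proof of Lemma \ref{LEM:FORMULAE}}\label{APP:FORMULAE}

Let $k=2$ and $v=cw$. Then $M(w)=\frac ac\cdot\frac{s+v}{1+v}$, so
\begin{equation}\label{EQN:PHI_V}
\phi(w)=\frac{s}{at}\,v\left(\frac{1+v}{s+v}\right)^2.
\end{equation}
We will also use the identities
\begin{equation}\label{EQN:S_TO_T}
\begin{aligned}
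a(1-s)&=(1-t)(1+(q-1)t),\\
a(1-9s)&=1+(q-2)t-9(q-1)t^2,\\
a(s-9)&=(q-1)t^2-9(q-2)t-9.
\end{aligned}
\end{equation}
The first shows that $s<1$ if and only if $t<1$. The only positive roots of the second and third polynomials are $t_2$ and $t_3$, respectively.

\medskip\noindent
{\bf Proof of Claim (i):} By Lemma~\ref{LEM:I}, $I\neq\emptyset$ if and only if $s\leq1/9$, that is, $t\leq t_2$. By (\ref{EQN:QUADRATIC}), the number $v=cu_+$ satisfies
\[
v^2=(1-3s)v-s,\qquad 2v=1-3s+\sqrt{(1-s)(1-9s)}.
\]
Reducing powers of $v$ by the first equation gives $(s+v)(1-v)=2s(1+v)$ and $v(1-v)^2=s\,(1+3s-(1-9s)v)$. So (\ref{EQN:PHI_V}) becomes
\[
\phi(u_+)=\frac{v(1-v)^2}{4ats}=\frac{1+3s-(1-9s)v}{4at}=\frac{1+18s-27s^2-\sqrt{(1-s)(1-9s)^3}}{8at}.
\]

\medskip\noindent
{\bf Proof of Claim (ii):} By Lemma~\ref{LEM:I}, $I\neq\emptyset$ if and only if $s\geq9$, that is, $t\geq t_3$. The numbers $v=cu_\pm$ satisfy
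\[
v^2=(s-3)v-s,\qquad 2v=s-3\pm\sqrt{(s-1)(s-9)}.
\]
This time $(s+v)(v+3)=2s(1+v)$ and $v(v+3)^2=s\,((s-1)v-s-3)$, so
\[
\phi(u_\pm)=\frac{v(v+3)^2}{4ats}=\frac{(s-1)v-s-3}{4at}=\frac{s^2-6s-3\pm\sqrt{(s-1)^3(s-9)}}{8at}.
\]
This proves the lemma. \qed

\medskip
To recover the expressions printed in \cite{PR}, multiply each numerator and denominator by $a^2$. The denominators become $8t(1+(q-2)t)^3$, the radicands are given by (\ref{EQN:S_TO_T}), and $as=(q-1)t^2$ yields
\begin{align*}
a^2(1+18s-27s^2)&=1+2(q-2)t+(q^2+14q-14)t^2+18(q-1)(q-2)t^3-27(q-1)^2t^4,\\
a^2(s^2-6s-3)&=-3-6(q-2)t-3(q^2-2q+2)t^2-6(q-1)(q-2)t^3+(q-1)^2t^4.
\end{align*}

\section{The Renormalization Mapping (Proof of Theorem D)}\label{APP:D}

Let $A_n$ and $B_n$ be the parts of the sum (\ref{EQN:Z}) for $\Gamma_n$ in which the root has spin $0$ and spin $1$, respectively. By symmetry, every nonzero spin at the root gives the same sum $B_n$. We have $A_0=1$ and $B_0=z$.

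A copy of $\Gamma_{n-1}$ joined to a vertex of spin $0$ contributes the factor $P_n=A_{n-1}+cB_{n-1}$. Joined to a vertex of spin $1$, it contributes $Q_n=tA_{n-1}+aB_{n-1}$. Hence $A_n=P_n^k$ and $B_n=zQ_n^k$, and
\[
Z_n=P_n^k+(q-1)zQ_n^k,\qquad \hat Z_n=P_n^{k+1}+(q-1)zQ_n^{k+1}.
\]
Since $a-ct\neq0$ and $z\neq0$, induction shows that neither $(A_n,B_n)$ nor $(P_n,Q_n)$ is ever $(0,0)$. Their ratios are therefore well defined in $\CC_\infty$, and they satisfy
\[
Q_n/P_n=M(B_{n-1}/A_{n-1}),\qquad B_n/A_n=z\,(Q_n/P_n)^k.
\]
Starting from $B_0/A_0=z=w_1(z)$, we obtain $B_{n-1}/A_{n-1}=w_n(z)$ and $Q_n/P_n=M(w_n(z))$ for all $n\geq1$. For $m\in\{k,k+1\}$, the quantity $P_n^m+(q-1)zQ_n^m$ thus vanishes if and only if $zM(w_n(z))^m=b$. \qed

\end{document}
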